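\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\spn}{span}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\Ib}{\bar{I}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\fm}[1]{\mbox{$#1$}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[The Achar--Sage theorem on special pieces]{A short proof of the Achar--Sage theorem on special pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Sage proved that, over a special piece of the unipotent variety, the Springer correspondence agrees with Lusztig's labelling of the associated family of Weyl group characters. We give a short proof. Types $B$, $C$ and $D$ are handled by a single argument, whose main step is the equality case of the rearrangement inequality. For the exceptional types we list all the data needed to check the statement.
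\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the Weyl group of a connected reductive group $G$ over $\overline{\F}_q$, where the characteristic is good for $G$. An irreducible character $\chi$ of $W$ has two labels. The Springer label $\nu(\chi)$ is a unipotent class together with a representation of a component group. Lusztig's label $\kappa(\chi)$, which comes from the classification of unipotent characters, is a conjugacy class in a finite group together with a representation of a centralizer. Achar and Sage~\cite{AS} showed that the two labels can be identified whenever the unipotent class lies in the special piece attached to the two-sided cell of $\chi$.

The purpose of this paper is to prove their theorem more simply. In the classical types a character has a symbol, whose entries determine its cell, and a $u$-symbol, whose entries determine its unipotent class. The two differ by a fixed vector. By comparing sums of squares, we find that the characters with the same cell and the same class as a given Springer representation are obtained from it by turning columns of its symbol upside down. The permissible ways of doing this form a group, on which $\nu$ and $\kappa$ are given by two homomorphisms with the same kernel. The isomorphism of finite groups, its compatibility with the labels, and the surjectivity assertion all follow from this.

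The theorem grew out of Lusztig's work~\cite{Lnotes} on trivial local systems in a special piece. The proof in~\cite{AS} cuts a $u$-symbol into ladders, staircases and blocks, separately in each type, and is written out in type $C$. It also quotes \cite[Theorem~0.4]{Lnotes} and Sommers's computation of the canonical quotient~\cite[\S5]{Som}. We need neither the decomposition nor these two results. Lusztig later treated special classes in~\cite{Lfam}. His Lemmas~1.2 and~2.2, proved by induction and case analysis, contain our Lemma~\ref{lem:rearr} for special symbols. The operation of exchanging adjacent entries along a stretch of a symbol is taken from \cite[\S4]{AS} and \cite[1.1, 2.1]{Lfam}. The idea of comparing a numerical invariant of two symbols is present in \cite[13.1]{Lbook} and \cite[\S5]{Som}, where the invariant is the $a$-function. The recent results on the geometry of special pieces~\cite{FJLS,JLSY} are not used here.

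Section~\ref{sect:back} states the theorem and deals with the exceptional groups. There $\kappa$ is defined by a list, and our proof, like that of~\cite{AS}, is a comparison of published tables; we display the comparison in full. Section~\ref{sect:outline} reduces the classical types to three statements about sequences of integers, which are proved in Section~\ref{sect:combin}.

\section{Background and definitions}
\label{sect:back}

We follow the notation of~\cite{AS}.

\subsection{The canonical quotient}

For a unipotent class $C$, let $A(C)$ be the component group of the centralizer of an element of $C$. The Springer correspondence $\nu$ is an injection from $\Irr(W)$ to the set of pairs $(C,\rho)$ with $\rho\in\Irr(A(C))$. It is normalized so that the trivial character lies over the regular class. The preimage of $(C,\rho)$, when it exists, is written $\chi_{C,\rho}$; it always exists for $\rho=1$. The \emph{canonical quotient} $\Ab(C)$ is the quotient of $A(C)$ by the common kernel of those $\rho$ for which $\chi_{C,\rho}$ exists and lies in the two-sided cell of $\chi_{C,1}$.

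\subsection{Special pieces}

Let $\bc$ be a two-sided cell, $\Irr(W)_\bc$ its family of characters, and $C_\bc$ its special class. The \emph{special piece} $P_\bc$ is what remains of $\overline{C_\bc}$ when the closures of all smaller special classes are removed. The set $\Orb(P_\bc)$ of classes in $P_\bc$ is ordered by inclusion of closures. By \cite[Theorem~0.2]{Lnotes},
\begin{equation}\label{eqn:piece}
C\subset P_\bc \quad\Longleftrightarrow\quad \chi_{C,1}\in\Irr(W)_\bc .
\end{equation}
Put
\begin{align*}
\Irr(W)^0_\bc&=\{\chi_{C,\rho}\in\Irr(W)_\bc \mid C\subset P_\bc\},\\
X^0(P_\bc)&=\{(C,\rho)\mid C\subset P_\bc,\ \rho\in\Irr(\Ab(C))\}.
\end{align*}
By~\eqref{eqn:piece}, $\nu$ maps the first of these sets into the second.

\subsection{The map $\kappa$ and parabolic subgroups of $\cG_\bc$}

Lusztig \cite[Chapter~4]{Lbook} attaches to $\bc$ a finite group $\cG_\bc$ and an injection $\kappa:\Irr(W)_\bc\to M(\cG_\bc)$. An element of $M(\cG_\bc)$ is a pair $(y,\sigma)$, where $y$ belongs to the set $\Orb(\cG_\bc)$ of conjugacy classes and $\sigma$ is an irreducible representation of the centralizer $\cG_\bc^x$ of some $x\in y$. When there are two root lengths, the labels depend on a choice between $G$ and its dual group. As in~\cite{AS}, we make the choice for which $\cG_\bc$ is identified with $\Ab(C_\bc)$, with $C_\bc$ a class of $G$ itself. (See \cite[0.4, 0.5]{Lfam}, and~\cite{GH} for the competing conventions in type $F_4$.)

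The group $\cG_\bc$ is a Coxeter group~\cite{Ad}. In the exceptional types it is a symmetric group $\fS_N$ with $N\le5$. In the classical types its generators are recalled in Section~\ref{sect:kappa}. Let $H_x$ be the smallest parabolic subgroup containing $x$. For classes $y\ni x$ and $y'\ni x'$, write $y\le y'$ if $H_{x'}$ is conjugate to a subgroup of $H_x$. Finally, for a normal subgroup $\cG'\subset\cG_\bc$, put
\[
\Ib(y)=\cG_\bc^x/(H_x\cap\cG_\bc^x),\qquad
M^0(\cG')=\{(y,\sigma)\mid y\subset\cG',\ \sigma\in\Irr(\Ib(y))\}.
\]
We regard $M^0(\cG')$ as a subset of $M(\cG_\bc)$.

\subsection{Statement of the theorem}

\begin{thm}[Achar--Sage]\label{thm:main}
The following hold for every two-sided cell $\bc$.
\begin{enumerate}
\item The formula $\kappa(\chi_{C,1})=(t(C),1)$ defines an order-preserving injection $t:\Orb(P_\bc)\to\Orb(\cG_\bc)$. Its image is the set of conjugacy classes of a normal subgroup $\cG'_\bc$ of $\cG_\bc$.
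\item There are canonical isomorphisms $\Ab(C)\simeq\Ib(t(C))$ for $C\in\Orb(P_\bc)$. They induce a bijection $T:X^0(P_\bc)\to M^0(\cG'_\bc)$.
\item On $\Irr(W)^0_\bc$ we have $\kappa=T\circ\nu$.
\item For $G$ simple, the maps $\nu:\Irr(W)^0_\bc\to X^0(P_\bc)$ and $\kappa:\Irr(W)^0_\bc\to M^0(\cG'_\bc)$ are bijective unless $C_\bc$ is the class $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$. In those cases $\Ab(C_\bc)$ is $\fS_3$, $\fS_4$ or $\fS_5$ respectively, and the image of $\nu$ omits exactly the pair $(C_\bc,\mathrm{sign})$.
\end{enumerate}
\end{thm}

All the objects in the theorem depend only on the root system and are compatible with products. We may therefore take $G$ simple, of any convenient isogeny type. If $\Irr(W)_\bc$ has one element, then $P_\bc=C_\bc$ by~\eqref{eqn:piece}, the groups $\Ab(C_\bc)$ and $\cG_\bc$ are trivial, and there is nothing to prove. We exclude such cells from now on. This disposes of type $A$.

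\begin{proof}[Proof for the exceptional types]
Take $G$ adjoint, and let $\cG_\bc=\fS_N$. If $x\in y$ has $m_i$ cycles of length $i$, then $H_x$ is the Young subgroup preserving each cycle, and $\Ib(y)=\prod_i\fS_{m_i}$. For $N\le5$ this is a single symmetric group $\fS_l$:
\[
\begin{array}{c|l|l}
N&\text{cycle types }y&\text{values of }l\\ \hline
2&1^2,\ 2&2,1\\
3&1^3,\ 21,\ 3&3,1,1\\
4&1^4,\ 21^2,\ 2^2,\ 31,\ 4&4,2,2,1,1\\
5&1^5,\ 21^3,\ 2^21,\ 31^2,\ 32,\ 41,\ 5&5,3,2,2,1,1,1
\end{array}
\]

Table~\ref{tab:exc} lists every family with more than one element. Bars divide each parenthesis into compartments, which are indexed by the cycle types $y$ in the order above. A parenthesis without bars has only the compartment $y=1^N$. The places in a compartment are indexed by the $\sigma\in\Irr(\fS_l)$, in decreasing lexicographic order of partitions, so that the trivial representation comes first. A dash marks a vacant place. Any remaining members of the family follow in square brackets.

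\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc>{\raggedright\arraybackslash}p{0.82\textwidth}}
$N$&$G$&families\\ \hline
2&$F_4$&
\fm{(4_1,2'_4)\,[2''_4]}
\fm{(4_{13},2'_{16}\mid 2''_{16})}\\
&$E_6$&
\fm{(30_3,15_5\mid 15_4)}
\fm{(30_{15},15_{17}\mid 15_{16})}\\
&$E_7$&
\fm{(56_3,21_6\mid 35_4)}
\fm{(120_4,105_5)\,[15_7]}
\fm{(405_8,189_{10}\mid 216_9)}
\fm{(420_{10},336_{11}\mid 84_{12})}
\fm{(512_{11},512_{12})}
\fm{(420_{13},336_{14})\,[84_{15}]}
\fm{(405_{15},189_{17}\mid 216_{16})}
\fm{(120_{25},105_{26}\mid 15_{28})}
\fm{(56_{30},21_{33}\mid 35_{31})}\\
&$E_8$&
\fm{(112_3,28_8\mid 84_4)}
\fm{(210_4,160_7)\,[50_8]}
\fm{(700_6,300_8\mid 400_7)}
\fm{(2268_{10},1296_{13}\mid 972_{12})}
\fm{(2240_{10},840_{13}\mid 1400_{11})}
\fm{(4096_{11},4096_{12})}
\fm{(4200_{12},3360_{13})\,[840_{14}]}
\fm{(2800_{13},2100_{16})\,[700_{16}]}
\fm{(5600_{15},2400_{17}\mid 3200_{16})}
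\fm{(5600_{21},2400_{23}\mid 3200_{22})}
\fm{(4200_{24},3360_{25}\mid 840_{26})}
\fm{(2800_{25},2100_{28}\mid 700_{28})}
\fm{(4096_{26},4096_{27})}
\fm{(2240_{28},840_{31}\mid 1400_{29})}
\fm{(2268_{30},1296_{33})\,[972_{32}]}
\fm{(700_{42},300_{44}\mid 400_{43})}
\fm{(210_{52},160_{55}\mid 50_{56})}
\fm{(112_{63},28_{68}\mid 84_{64})}\\ \hline
3&$G_2$&
\fm{(2_1,1'_3,\text{--}\mid 2_2\mid 1''_3)}\\
&$E_6$&
\fm{(80_7,90_8,20_{10}\mid 60_8\mid 10_9)}\\
&$E_7$&
\fm{(315_7,280_9,35_{13}\mid 280_8\mid 70_9)}
\fm{(315_{16},280_{18},35_{22}\mid 280_{17}\mid 70_{18})}\\
&$E_8$&
\fm{(1400_7,1008_9,56_{19}\mid 1344_8\mid 448_9)}
\fm{(1400_8,1575_{10},350_{14})\,[1050_{10},175_{12}]}
\fm{(1400_{32},1575_{34},350_{38}\mid 1050_{34}\mid 175_{36})}
\fm{(1400_{37},1008_{39},56_{49}\mid 1344_{38}\mid 448_{39})}\\ \hline
4&$F_4$&
\fm{(12_4,9'_6,6''_6,1'_{12},\text{--}\mid 16_5,4'_7\mid 9''_6,4_8\mid 6'_6\mid 4''_7)\,[1''_{12}]}\\ \hline
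5&$E_8$&
$(4480_{16},5670_{18},4536_{18},1680_{22},1400_{20},70_{32},\text{--}\mid
7168_{17},5600_{19},448_{25}\mid 4200_{18},2688_{20}\mid 3150_{18},1134_{20}\mid
2016_{19}\mid 1344_{19}\mid 420_{20})\,[168_{24}]$\\ \hline
\end{tabular}
\medskip
\caption{The families with more than one element in the exceptional types. Here $d_b$ stands for the character $\phi_{d,b}$ of \cite[\S13.3]{Ca}.}
\label{tab:exc}
\end{table}

The table records two sets of published data.
\begin{itemize}
\item From \cite[4.8--4.14]{Lbook}: the character in place $(y,\sigma)$ has $\kappa=(y,\sigma)$. (In Lusztig's notation, the six places with $y$ and $\sigma$ both nontrivial are $(g_2,\epsilon'')$, $(g'_2,\epsilon'')$ for $N=4$, and $(g_2,r)$, $(g_2,\epsilon)$, $(g'_2,\epsilon'')$, $(g_3,\epsilon)$ for $N=5$.)
\item From \cite[\S13.3]{Ca}: the characters in compartment $y$ lie over one class $C_y$, with $A(C_y)\simeq\fS_l$, and the character in place $(y,\sigma)$ has $\nu=(C_y,\sigma)$. The one exception is the compartment $2240_{10},840_{13}$, over $E_8(b_6)$, where $A(C_y)=\fS_3$ and $\sigma$ is pulled back from its quotient $\fS_2$. A bracketed character corresponds to a nontrivial local system on a class other than the $C_y$ of its family.
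\end{itemize}

By~\eqref{eqn:piece}, the classes in $P_\bc$ are the $C_y$. Hence $\Irr(W)^0_\bc$ consists of the characters in the parenthesis, $t(C_y)=y$, and $\cG'_\bc$ is either trivial or $\fS_N$. The representations $\sigma$ at the occupied places of a compartment have trivial common kernel, so $\Ab(C_y)\simeq\fS_l\simeq\Ib(y)$. Since $l\le 5$, this isomorphism is unique up to an inner automorphism, which is the ambiguity already present in the two groups. This gives (2) and (3). The three dashes, which lie over $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$, give (4).

It remains to see that $t$ preserves order. The subscript of $\chi_{C,1}$ is half the codimension of $C$ in the unipotent variety. So if $C_y<C_{y'}$, then compartment $y$ begins with a larger subscript than compartment $y'$, and the table shows that $y$ has fewer cycles than $y'$. For $N\le5$, a partition of $N$ refines every partition of $N$ with fewer parts. Thus $y<y'$.
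\end{proof}

\section{The classical types: Outline}
\label{sect:outline}

Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, and fix $m\ge n$. We first put the known formulas for $\kappa$ and $\nu$ in a form common to the three types. After Section~\ref{sect:springer} the type plays no further role.

\subsection{Arrays}

An \emph{array} is a sequence of integers $s=(s_0,\dots,s_{2m+1})$ with $s_p<s_{p+2}$ for all $p$. We picture it as
\[
\begin{pmatrix}s_0&s_2&\cdots&s_{2m}\\ s_1&s_3&\cdots&s_{2m+1}\end{pmatrix}.
\]
A pair of adjacent positions $\{p,p+1\}$ is a \emph{column} if $p$ is even, and a \emph{joint} if $p$ is odd. To \emph{flip} such a pair is to exchange its two entries. We write $[p,q]=\{p,p+1,\dots,q\}$.

An entry of an array occurs either once in each row or once altogether. In the second case it is called a \emph{single}. Let $V(s)$ be the group of sets of singles of $s$ under symmetric difference, modulo the set of all singles.

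Write $s\sim s'$ if the array $s'$ is a rearrangement of $s$. In that case let $\delta(s,s')\in V(s)$ be the class of the set of singles that lie in different rows in $s$ and $s'$. Clearly
\begin{equation}\label{eqn:add}
\delta(s,s'')=\delta(s,s')+\delta(s',s'').
\end{equation}
An array is determined by the contents of its rows, so
\begin{equation}\label{eqn:zero}
\delta(s,s')=0\iff\text{$s'=s$ up to interchanging the rows.}
\end{equation}
Finally, put
\[
\hat s=s+w,\qquad\text{where } w=(0,0,1,1,\dots,m,m).
\]

\subsection{Symbols and $\kappa$}
\label{sect:kappa}

Lusztig's symbol for a character of $W$ consists of two strictly increasing rows of nonnegative integers. In type $D$ the rows are unordered, both have length $m+1$, and the entries sum to $n+m^2+m$. In types $B$ and $C$ the rows have lengths $m+1$ and $m$, and the entries sum to $n+m^2$. In these two types we complete the shorter row with a \emph{dummy} entry: $n+m+1$ at its right end in type $B$, and $-1$ at its left end in type $C$. The dummy is then the unique largest or smallest entry.

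By a \emph{symbol} we shall mean an array obtained in this way, with its rows in either order. Any array that is a rearrangement of a symbol is a symbol. A symbol $s$ determines a character $\chi_s$, and $\chi_s$ determines $s$ up to interchanging the rows. (In type $D$ a symbol with equal rows gives two characters. Each forms a family by itself, so this case has been excluded.)

We recall the description of families and of $\kappa$ from \cite[4.5, 4.6]{Lbook}. The characters $\chi_s$ and $\chi_{s'}$ lie in the same family if and only if $s\sim s'$. Let $z$ be the nondecreasing symbol belonging to $\bc$, and let $k_0<k_1<\dots<k_{2f+1}$ be the positions of its singles. The other entries come in adjacent equal pairs, so $k_i\equiv i\pmod 2$. Put
\[
e_i=\{z_{k_i},z_{k_{i+1}}\}\in V(z)\qquad(0\le i\le 2f).
\]
Then
\[
\cG_\bc=\spn\{e_1,e_3,\dots,e_{2f-1}\},\qquad
\Irr(\cG_\bc)=\spn\{e_0,e_2,\dots,e_{2f}\},
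\]
where the duality is given by $\langle v,v'\rangle=|v\cap v'|\bmod 2$. The Coxeter generators of $\cG_\bc$ are $e_1,e_3,\dots,e_{2f-1}$. Identifying $M(\cG_\bc)$ with $\cG_\bc\oplus\Irr(\cG_\bc)\subset V(z)$, we have
\begin{equation}\label{eqn:kappa}
\kappa(\chi_s)=\delta(z,s).
\end{equation}
These are the conventions of \cite[\S\S3.1, 4]{AS}. To recover the formulas given there in types $B$ and $C$, represent each element of $V(z)$ by the set that does not contain the dummy.

\subsection{Symbols and the Springer correspondence}
\label{sect:springer}

The $u$-symbol of $\chi_s$ is $\hat s$ with any dummy removed. The dummy of $\hat s$ is again strictly extremal, and its value does not depend on $s$. Call a symbol $s$ \emph{distinguished} if $\hat s$ is nondecreasing. We use the following description of $\nu$, from \cite[\S\S11--13]{LIC}; see also \cite[\S13.3]{Ca}.

The characters $\chi_s$ and $\chi_{s'}$ lie over the same class if and only if $\hat s\sim\hat s'$. Each class $C$ has exactly one distinguished symbol $s$, and $\chi_s=\chi_{C,1}$. The group $A(C)$ is abelian, and its character group is identified with a subgroup of $V(\hat s)$ in such a way that
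\begin{equation}\label{eqn:nu}
\nu(\chi_{s'})=(C,\delta(\hat s,\hat s'))\qquad\text{whenever }\hat s'\sim\hat s.
\end{equation}
(In the references a character of $A(C)$ is a set of ``intervals'' of singles of the $u$-symbol, and we pass to its union. In types $B$ and $D$ this set is defined up to complement. In type $B$ we take the union that has even cardinality.)

We also need a known property of the closure order (compare \cite[Lemme~3.2]{AA}). If $C$ and $C'$ have distinguished symbols $s$ and $s'$, then
\begin{equation}\label{eqn:order}
C\le C'\quad\Longrightarrow\quad s_0+\dots+s_p\ge s'_0+\dots+s'_p\quad\text{for all }p.
\end{equation}
To see this, list the Jordan block sizes $\lambda_i$ of $C$ in nondecreasing order, padded with zeros and indexed by the non-dummy positions. Let $h=1$ for orthogonal groups and $h=2$ for symplectic groups. The recipe of \cite[11.6, 11.7]{LIC} gives $\hat s_i=i+(\lambda_i-h)/2$, where the non-integral values are rounded alternately up and down. So, omitting the dummy,
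\[
\sum_{i\le p}\hat s_i=\Bigl\lceil\,\sum_{i\le p}\bigl(i+(\lambda_i-h)/2\bigr)\Bigr\rceil.
\]
Now \eqref{eqn:order} follows, because $C\le C'$ implies the dominance inequalities $\sum_{i\le p}\lambda_i\ge\sum_{i\le p}\lambda'_i$.

\subsection{Segments and flips}

We shall see that flipping joints moves us among the classes of the special piece, while flipping columns moves us among the local systems on one class.

\begin{defn}
The \emph{segments} of $z$ are the intervals $S_i=[k_i,k_{i+1}]$ for $0\le i\le 2f$. We call $S_i$ even or odd according to the parity of $i$. An even segment is a union of columns, and an odd segment is a union of joints. An odd index $i$ is \emph{tight} if $z_{p+1}=z_p+1$ for every joint $\{p,p+1\}\subset S_i$. For a set $J$ of tight indices, let $z^J$ be obtained from $z$ by flipping all joints in the segments $S_i$ with $i\in J$, and let $x_J=\sum_{i\in J}e_i\in\cG_\bc$.
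\end{defn}

\begin{prop}\label{prop:classes}
The distinguished symbols $s\sim z$ are exactly the $z^J$, and $\delta(z,z^J)=x_J$.
\end{prop}

\begin{lem}\label{lem:rearr}
Let $s$ be a distinguished symbol. A symbol $s'$ satisfies both $s'\sim s$ and $\hat s'\sim\hat s$ if and only if it is obtained from $s$ by flipping some columns.
\end{lem}

We encode a set of columns by a function $\eta:[0,2m+1]\to\F_2$ that is constant on each column. Let $s^\eta$ be the result of flipping the columns of $s$ on which $\eta=1$, and let $\Gamma(s)$ be the set of $\eta$ for which $s^\eta$ is an array.

\begin{prop}\label{prop:flips}
Let $s=z^J$. Then $\Gamma(s)$ is a group under addition, and
\[
\{\delta(s,s^\eta)\mid\eta\in\Gamma(s)\}=\Irr(\cG_\bc/H_{x_J}).
\]
\end{prop}

These three statements imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the classical types]
By~\eqref{eqn:piece} and Proposition~\ref{prop:classes}, the classes in $P_\bc$ are the classes $C_J$ with distinguished symbols $z^J$. By~\eqref{eqn:kappa}, $\kappa(\chi_{C_J,1})=(x_J,1)$. So $t(C_J)=x_J$ defines a bijection onto the subgroup $\cG'_\bc$ generated by the $e_i$ with $i$ tight.

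The difference $\sum_{i\le p}z^J_i-\sum_{i\le p}z_i$ is $1$ if $\{p,p+1\}$ is a flipped joint, and $0$ otherwise. Hence $C_J\le C_{J'}$ forces $J\supset J'$, by~\eqref{eqn:order}. Since $H_{x_J}=\spn\{e_i\mid i\in J\}$, this means $x_J\le x_{J'}$. This proves (1).

Now fix $C=C_J$ and $s=z^J$. For $\eta\in\Gamma(s)$ we have $s^\eta+w=\hat s^{\,\eta}$. Put
\[
\alpha(\eta)=\delta(\hat s,\hat s^{\,\eta}),\qquad
\beta(\eta)=\delta(s,s^\eta).
\]
Both maps are homomorphisms, because a single changes rows exactly when its column is flipped. By~\eqref{eqn:zero} they have the same kernel. By Lemma~\ref{lem:rearr}, the characters in $\Irr(W)_\bc$ that lie over $C$ are the $\chi_{s^\eta}$ with $\eta\in\Gamma(s)$. By \eqref{eqn:nu}, \eqref{eqn:kappa} and~\eqref{eqn:add}, their labels are
\begin{equation}\label{eqn:labels}
\nu(\chi_{s^\eta})=(C,\alpha(\eta)),\qquad
\kappa(\chi_{s^\eta})=(x_J,\beta(\eta)).
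\end{equation}

Thus $\Ab(C)$ is the quotient of $A(C)$ by the common kernel of the characters in the image of $\alpha$. That image is a subgroup of $\Irr(A(C))$, so by duality for finite abelian groups it equals $\Irr(\Ab(C))$. The image of $\beta$ is $\Irr(\Ib(x_J))$, by Proposition~\ref{prop:flips}. Therefore $\alpha(\eta)\mapsto\beta(\eta)$ is an isomorphism
\[
\Irr(\Ab(C))\xrightarrow{\ \sim\ }\Irr(\Ib(t(C))).
\]
Its dual is the isomorphism required in (2), and (3) and (4) can be read from~\eqref{eqn:labels}. The isomorphism is canonical: it is the only one for which (3) holds.
\end{proof}

\section{The classical types: Combinatorics}
\label{sect:combin}

The congruences $k_i\equiv i\pmod2$ locate the equal pairs in $z$:
\begin{equation}\label{eqn:pairs}
\parbox{0.8\textwidth}{\emph{The pairs of equal entries of $z$ occupy exactly the joints inside the even segments and the columns outside the even segments.}}
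\end{equation}

\subsection{Flipping joints}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
A symbol $s$ is distinguished if and only if
\begin{equation}\label{eqn:dist}
s_p\le s_{p+1}\ \text{ on every column},\qquad
s_p\le s_{p+1}+1\ \text{ on every joint}.
\end{equation}

Let $s\sim z$ be distinguished. Then $s_p\le s_q$ whenever $q\ge p+2$. This is clear if $q-p$ is even, and otherwise $s_p<s_{q-1}\le s_q+1$. So two entries of $s$ can be out of order only if they fill a joint, and then they differ by $1$. Joints are disjoint. Hence $s$ is obtained from $z$ by flipping certain joints on which $z_{p+1}=z_p+1$. Let $F$ be their union.

We apply~\eqref{eqn:pairs} twice. First, $F$ contains no joint inside an even segment, so it lies in the union of the intervals
\[
[0,k_0],\quad S_1,\quad S_3,\quad\dots,\quad S_{2f-1},\quad[k_{2f+1},2m+1].
\]
Second, a column contained in one of these intervals carries two equal entries of $z$. They must lie in different rows of $s$, so $F$ contains both positions of the column or neither. The same is true of any joint. Thus each of the intervals is contained in $F$ or disjoint from it. The first and last are disjoint from $F$, since $0$ and $2m+1$ lie in no joint. So $F$ is a union of odd segments, whose indices are necessarily tight, and $s=z^J$ for some $J$.

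Conversely, let $s=z^J$. Each entry of $z$ has moved by at most one place, so the rows of $s$ are nondecreasing. Of two equal entries, both have moved or neither has, so they remain in different rows. Hence $s$ is a symbol. On a column we have $s_p\le z_p\le z_{p+1}\le s_{p+1}$, and on a joint \eqref{eqn:dist} holds by tightness. So $s$ is distinguished. The singles that have changed rows are those at the ends of the $S_i$ with $i\in J$, so $\delta(z,s)=x_J$.
\end{proof}

\subsection{Flipping columns}

\begin{proof}[Proof of Lemma~\ref{lem:rearr}]
Flipping columns commutes with adding $w$, which proves the ``if'' part. Conversely, suppose that $s'\sim s$ and $\hat s'\sim\hat s$. Then $|s'|=|s|$ and $|\hat s'|=|\hat s|$ for the Euclidean norm. The identity $|s|^2=|\hat s|^2-2\,\hat s\cdot w+|w|^2$, and the same identity for $s'$, give $\hat s'\cdot w=\hat s\cdot w$. That is,
\[
\sum_{j=1}^m\bigl(\hat s'_{2j}+\dots+\hat s'_{2m+1}\bigr)
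=\sum_{j=1}^m\bigl(\hat s_{2j}+\dots+\hat s_{2m+1}\bigr).
\]
Since $\hat s$ is nondecreasing, its tail $\hat s_{2j},\dots,\hat s_{2m+1}$ consists of the largest entries available. So each term on the left is at most the corresponding term on the right, with equality only if the two tails agree as multisets. Equality must hold for every $j$. Hence corresponding columns of $\hat s'$ and $\hat s$ have the same entries, and so do those of $s'$ and $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flips}]
Let $\left(\begin{smallmatrix}a&a'\\ b&b'\end{smallmatrix}\right)$ be two consecutive columns of $s$. Then $a\le b<b'$, by~\eqref{eqn:dist}. If both columns are flipped, or neither, their rows still increase. If exactly one is flipped, their rows increase if and only if $b<a'$. So $\eta\in\Gamma(s)$ if and only if $\eta$ is constant on every joint $\{p,p+1\}$ with $s_p\ge s_{p+1}$. These are the joints flipped in forming $z^J$, together with those on which $z_p=z_{p+1}$. By~\eqref{eqn:pairs}, $\Gamma(s)$ therefore consists of the functions that are constant on each column, on each even segment, and on each $S_i$ with $i\in J$. In particular it is a group.

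For $i$ even, let $\eta_i$ be the value of $\eta$ on $S_i$. Consecutive segments share an endpoint, so the tuples $(\eta_0,\eta_2,\dots,\eta_{2f})$ that arise are exactly those with
\begin{equation}\label{eqn:tie}
\eta_{i-1}=\eta_{i+1}\qquad\text{for all }i\in J.
\end{equation}
In the passage from $z$ to $s$, the single $z_{k_j}$ stays in place or moves within a segment on which $\eta$ is constant. So its column in $s$ is flipped by $\eta$ if and only if $\eta(k_j)=1$. Each $k_j$ is an endpoint of exactly one even segment, and therefore
\[
\delta(s,s^\eta)=\eta_0e_0+\eta_2e_2+\dots+\eta_{2f}e_{2f}.
\]
For $i$ odd, the pairing of this element with $e_i$ is $\eta_{i-1}+\eta_{i+1}$. Thus \eqref{eqn:tie} says precisely that this character of $\cG_\bc$ is trivial on $H_{x_J}=\spn\{e_i\mid i\in J\}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{exam}
Consider the special class $[5,3,3,1,1]$ of $SO_{13}$. For its family $m=2$ is large enough, and $z=(0,1,2,3,4,9)$, with dummy $9$. Both odd indices are tight. The sets $J=\{1\}$, $\{3\}$, $\{1,3\}$ give the other classes of the piece, namely $[5,3,2,2,1]$, $[4,4,3,1,1]$ and $[4,4,2,2,1]$. For $J=\{1\}$ the first two columns can only be flipped together. So two characters of the family lie over $[5,3,2,2,1]$, with symbols
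\[
\begin{pmatrix}0&1&4\\2&3&9\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&3&4\\0&1&9\end{pmatrix}.
\]
Their images under $\kappa$ are $(e_1,1)$ and $(e_1,e_0+e_2)$, and the canonical quotient of this class is $\cG_\bc/\spn\{e_1\}$, of order $2$.
\end{exam}

\end{document}
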